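\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title{\Large\bf Berry--Esseen Bounds for Bootstrap- and Permutation-Based Inference for the Mann--Whitney Effect on the Whole Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Summary}\end{center}
\noindent
Dobler and Pauly (2016) proved that normal, pooled bootstrap and permutation inference for the Mann--Whitney effect of right-censored and tied data is asymptotically exact if time is truncated and the sample sizes are comparable. We prove Berry--Esseen bounds for these procedures which hold, with an absolute constant, for all survival and censoring distributions, for all sample sizes, and without truncation. In the truncated model they give the optimal rate $(n_1\wedge n_2)^{-1/2}$. On the whole line they give asymptotic normality under a tail condition that permits an infinite variance. A lower bound shows that the error term cannot be improved in the worst case. Pooled resampling requires a second condition, and an example shows that the permutation test can fail without it. Finally, we obtain confidence intervals that keep their level in finite samples under every distribution and are asymptotically as short as the Wald intervals.

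\medskip
\noindent{\bf Keywords:} Berry--Esseen bound; Heavy censoring; Kaplan--Meier estimator; Permutation test; Stein's method.

\section{Introduction}

For independent survival times $T_1,T_2$, the {\it Mann--Whitney effect} is
\[
p=P(T_1>T_2)+\tfrac12P(T_1=T_2).
\]
Under right-censoring it is estimated by inserting Kaplan--Meier estimators, as proposed by Efron (1967). Dobler and Pauly (2016) extended this estimator to tied data and proved that its studentized version is asymptotically normal. Their main results, Theorems~4.3 and~4.5, state that the pooled bootstrap and random permutation reproduce this limit, in line with the studentization principle of Janssen (1997) and Chung and Romano (2013). These theorems concern fixed distributions and comparable sample sizes, and they give no rate. They also replace $T_j$ by $T_j\wedge K$, where a positive fraction of each group is still under observation at $K$. This changes the parameter.

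The untruncated statistic was studied by Efron (1967) and Gill (1980) as a test for equal survival functions. Theory for the Kaplan--Meier process on the whole line usually assumes
\begin{equation}\label{eq:classical}
\int \frac{\d F_j}{G_{j-}}<\infty,
\end{equation}
where $F_j$ is the distribution function of $T_j$ and $G_j$ is the censoring survival function; see Gill (1983), Ying (1989) and Akritas and Brunner (1997). Dobler (2019) justified the one-sample bootstrap under \eqref{eq:classical} for continuous $F_j$, and its variance estimator under a stronger condition. For one-sample Kaplan--Meier integrals and V-statistics, limit theorems under integrability conditions are due to Stute (1995), Akritas (2000) and Fern\'andez and Rivera (2020). Resampling limit theorems for related two-sample effects are given by Dobler and Musta (2023) and Langthaler, Ma and Beck (2026).

Rates are known for the Kaplan--Meier estimator at a fixed time (Chang and Rao, 1989). There are also general results for nonlinear statistics of independent observations (Chen and Shao, 2007; Leung, Shao and Zhang, 2023) and for finite population statistics (Bloznelis, 1999; Bloznelis and G\"otze, 2002). They require moment bounds for remainder terms, and such bounds are the main difficulty when the risk sets run empty. We know of no Berry--Esseen bound for the censored Mann--Whitney statistic or its resampled versions, even in the truncated model.

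Our results are as follows.
\begin{enumerate}
\item The Kolmogorov distance of the studentized statistic from the normal law is at most $CB_n/\sigma_n$, without any assumption on the distributions or sample sizes. Here $\sigma_n$ is the standard error and $B_n$ is the mean reciprocal of the smaller expected risk set at time $T_1\wedge T_2$.
\item For every data set, the permutation and pooled bootstrap distributions obey the same bound, computed from the pooled sample. The resulting bounds for the level contain no additional logarithmic factor.
\item The bound is attained in the worst case, and the dependence of the permutation test on the pooled distribution cannot be removed.
\item Widening the Wald interval by a fixed multiple of an estimate of $B_n$ makes it valid in finite samples for all distributions.
\end{enumerate}
For equal survival functions and proportional censoring hazards, for instance, \eqref{eq:classical} requires less than $50\%$ censoring. Our bounds tend to zero up to and including $75\%$.

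Section~\ref{sec:model} fixes the notation. Section~\ref{sec:stud} treats the normal approximation and Section~\ref{sec:res} treats resampling. Section~\ref{sec:finite} contains the finite sample interval and the lower bound. Two censoring models are worked out in Section~\ref{sec:ex}, and Section~\ref{sec:dis} concludes. The proofs are in Appendix~\ref{sec:proofs}.

\section{Notation, model, and estimators}\label{sec:model}

Group $j\in\{1,2\}$ consists of $n_j\ge1$ independent copies of $(X_j,\delta_j)=(T_j\wedge C_j,\one\{T_j\le C_j\})$. The groups are independent. The variables $T_j$ and $C_j$ are independent with values in $(0,\infty]$ and have arbitrary survival functions $S_j=1-F_j$ and $G_j$. The point $\infty$ is treated like any other time, and integrals extend over $(0,\infty]$ unless indicated otherwise. Truncation at $K$ is the special case $T_j\le K$.

We write $n=n_1+n_2$, $n_*=n_1\wedge n_2$ and $y_j(t)=P(X_j\ge t)$. Sample sizes are {\it balanced} if $n/n_*$ stays bounded. For a right-continuous $f$, let $f_-$ be its left-continuous version, $\Delta f=f-f_-$ and $f^\pm=(f+f_-)/2$. The letters $C,c$ denote positive absolute constants which may change from line to line; $C_\alpha$ depends only on $\alpha$.

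One notation will cover populations, samples and resamples. Let $\mu_1,\mu_2$ be finite measures on the space $\mathcal Z$ of possible observations $z=(x,\delta)$, and put
\[
Y_j(t)=\mu_j\{x\ge t\},\qquad N_j(t)=\mu_j\{x\le t,\delta=1\},\qquad Y_j^+=Y_j-\Delta N_j .
\]
A {\it version} for $\mu_j$ is any survival function $S_j$ on $(0,\infty]$ that equals the product integral $\prod_{s\le t}(1-\d N_j(s)/Y_j(s))$ whenever $Y_j(t)>0$. Thus the mass that is left when the risk set is exhausted may be placed anywhere later. The {\it flat} version places it at $\infty$. A {\it configuration} $\mu$ is a pair $(\mu_1,\mu_2)$ together with versions $S_1,S_2$. We set
\[
p(\mu)=\int S_1^\pm\,\d F_2,\qquad q=S_1S_2,\qquad m=Y_1\wedge Y_2 .
\]

The {\it model configuration} $\nu$ consists of the measures $n_jP((X_j,\delta_j)\in\cdot\,)$ and the true survival functions, so that $p=p(\nu)$. The {\it sample configuration} $\mu$ consists of the counting measures of the two samples and any measurably chosen versions of the Kaplan--Meier estimators. The estimator of $p$ is $\wh p=p(\mu)$.

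\section{Variance estimation and studentized test statistics}\label{sec:stud}

For a configuration $\mu$ and $\{j,k\}=\{1,2\}$, let
\[
A_j(t)=\tfrac12S_j(t)\Delta F_k(t)+\int_{(t,\infty]}S_j^\pm\,\d F_k,\qquad \d\gamma_j=\frac{\d N_j}{Y_jY_j^+},
\]
and define
\begin{equation}\label{eq:defs}
\sigma^2(\mu)=\sum_{j=1}^2\int_{\{Y_j^+\ge1\}}A_j^2\,\d\gamma_j,\qquad
B(\mu)=\int\frac{-\d q}{1\vee m},\qquad \eps(\mu)=\frac{B(\mu)}{\sigma(\mu)}\in(0,\infty].
\end{equation}
For the sample we write $\wh\sigma$ and $\wh B$. By Fubini's theorem, $n_1n_2\wh\sigma^2/n$ is the variance estimator of Dobler and Pauly (2016, Section~3). For the model we write $\sigma_n$, $B_n$ and $\eps_n$. With the cumulative hazards $\Lambda_j$,
\[
\sigma_n^2=\sum_{j=1}^2\frac1{n_j}\int_{\{n_jS_jG_{j-}\ge1\}}\frac{A_j^2\,\d\Lambda_j}{S_jG_{j-}},\qquad
B_n=E\Big[\frac1{1\vee\min_jn_jy_j(T_1\wedge T_2)}\Big].
\]
The studentized statistic is $T_n(p)=(\wh p-p)/\wh\sigma$, and it is set to zero if $\wh\sigma=0$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

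\begin{thm}\label{thm:main}
For all $S_1,S_2,G_1,G_2$, all $n_1,n_2\ge1$ and all versions,
\[
\sup_x|P(T_n(p)\le x)-\Phi(x)|\le C\eps_n .
\]
Moreover, $E(\wh\sigma-\sigma_n)^2\le CB_n^2$ and $E\wh B\le CB_n$.
\end{thm}

Since $C$ is absolute, the theorem also applies to distributions that vary with $n$. We first specialize it to the truncated model.

\begin{cor}\label{cor:compact}
Suppose that $T_j\le K$, $P(X_j=K)\ge c_0$ and $P(X_j<K,\delta_j=1)\ge c_0$ for $j=1,2$ and some $c_0>0$. If $n_*\ge1/c_0$, then
\[
\eps_n\le2c_0^{-7/2}\,n_*^{-1/2}.
\]
For balanced sample sizes, $\eps_n=O(n^{-1/2})$ even if only one group has events before $K$.
\end{cor}

This rate is optimal. Indeed, let $n_1=n_2$, let there be no censoring, and let both $T_j$ be uniform on $\{K/2,K\}$. Then $T_n(1/2)$ has an atom of order $n^{-1/2}$ at zero.

For the whole line, put $y=y_1\wedge y_2$ and
$v_j^2=\int_{\{S_jG_{j-}>0\}}A_j^2\,\d\Lambda_j/(S_jG_{j-})\in[0,\infty]$.

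\begin{cor}\label{cor:line}
Let the distributions be fixed with $v_1,v_2>0$, and suppose that
\begin{equation}\label{eq:tail}
P\big(y(T_1\wedge T_2)\le u\big)=o(\sqrt u)\qquad\text{as }u\downarrow0 .
\end{equation}
Then $\eps_n\to0$ as $n_*\to\infty$, whatever the ratio $n_1/n_2$. For balanced sample sizes, $v_1+v_2>0$ suffices. Condition \eqref{eq:classical} for $j=1,2$ implies \eqref{eq:tail}.
\end{cor}

The variances $v_j^2$ may be infinite here. Confidence intervals for $p$ transfer to the odds $p/(1-p)$ by monotonicity, so we only discuss $p$.

\section{Resampling the Mann--Whitney statistic}\label{sec:res}

Let $\Z$ be the pooled sample. For a configuration $\mu$, define the {\it pooled configuration} $\mu^0$ by $\mu_j^0=\frac{n_j}n(\mu_1+\mu_2)$, with a common version for both groups. Then $p(\mu^0)=1/2$ and $A_j=SS_-/2$, where $S$ is this common version. We put
\[
\wh\eps_n^{\,0}=\eps(\mu^0)\quad\text{for the sample},\qquad \eps_n^0=\eps(\nu^0)\quad\text{for the model}.
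\]
Resampled statistics are computed by applying the formulas for $\wh p$ and $\wh\sigma$, with the same rule for choosing versions, to the resampled data.

\subsection{The pooled bootstrap}

Draw samples of sizes $n_1$ and $n_2$ with replacement from $\Z$. Let $T_n^*=(p^*-\frac12)/\sigma^*$ be the resulting statistic and $c_n^*(\alpha)$ its conditional $(1-\alpha)$-quantile.

\begin{thm}\label{thm:boot}
For every data set,
\begin{equation}\label{eq:cond}
\sup_x|P(T_n^*\le x\mid\Z)-\Phi(x)|\le C\wh\eps_n^{\,0}.
\end{equation}
For all distributions and sample sizes, with $p$ the true effect and $0<\alpha<1$,
\begin{align}
E\sup_x\big|P(T_n^*\le x\mid\Z)-P(T_n(p)\le x)\big|&\le C(\eps_n+\eps_n^0),\label{eq:uncond}\\
\big|P(T_n(p)>c_n^*(\alpha))-\alpha\big|&\le C_\alpha(\eps_n+\eps_n^0).\label{eq:level}
\end{align}
If one resamples within each group instead and centres at $\wh p$, these bounds hold with $\wh B/\wh\sigma$ in place of $\wh\eps_n^{\,0}$ and with $\eps_n$ in place of $\eps_n^0$.
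\end{thm}

\subsection{Random permutation}

Now split $\Z$ uniformly at random into groups of sizes $n_1$ and $n_2$. Denote the resulting statistic by $T_n^\pi=(p^\pi-\frac12)/\sigma^\pi$ and its conditional $(1-\alpha)$-quantile by $c_n^\pi(\alpha)$. As is well known, the test $\one\{T_n(1/2)>c_n^\pi(\alpha)\}$ has level at most $\alpha$ in finite samples if the data are exchangeable.

\begin{thm}\label{thm:perm}
The bounds \eqref{eq:cond}--\eqref{eq:level} hold with $T_n^\pi$ and $c_n^\pi(\alpha)$ in place of $T_n^*$ and $c_n^*(\alpha)$.
\end{thm}

\begin{cor}\label{cor:res}
{\rm(i)} The bounds of Corollary~\ref{cor:compact} hold for $\eps_n^0$ as well. In the truncated model, the pooled bootstrap and permutation tests therefore have level $\alpha+O(n_*^{-1/2})$, uniformly over all null distributions that satisfy its assumptions with a given $c_0$.

{\rm(ii)} Under the assumptions of Corollary~\ref{cor:line} with $S_1=S_2$, we have $\eps_n^0\to0$, also when $G_1\ne G_2$.
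\end{cor}

Part (i) contains the two main theorems of Dobler and Pauly (2016) and adds a rate, uniformity and arbitrary sample size ratios. If $n_1/n$ is constant, then $\nu^0$ is itself a model configuration with fixed distributions. Corollary~\ref{cor:line} applied to it gives a general criterion for $\eps_n^0\to0$.

One might hope that the permutation test is valid whenever the normal approximation is. On the whole line this is false.

\begin{prop}\label{prop:counter}
There are fixed distributions with $p=1/2$ such that, for $n_1=n_2$ and the flat versions, $\eps_n=O(n^{-1/2})$ but
\[
\limsup_{n\to\infty}P\big(T_n(1/2)>c_n^\pi(\alpha)\big)\ge e^{-1}(1-\Phi(1))>0.058\qquad\text{for every }\alpha\in(0,1).
\]
\end{prop}

The reason is that permutation moves late observations, which are irrelevant for $p$, into both groups. A simple safeguard is the critical value $c_n^\pi(\alpha)\vee z_\alpha$. Its level is at most $\alpha$ under exchangeability and, by Theorem~\ref{thm:main}, at most $\alpha+C\eps_n$ whenever $p=1/2$.

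\section{Finite sample properties}\label{sec:finite}

Because the error bound is linear in $B_n$, it can be absorbed into the confidence limits. No condition remains, not even identifiability of $p$.

\begin{thm}\label{thm:ci}
For each $\alpha\in(0,1/2]$ there is a constant $M_\alpha$ such that, for all $S_1,S_2,G_1,G_2$ and all $n_1,n_2\ge1$,
\[
\alpha-C_\alpha\eps_n\le P\big(\wh p-p>z_\alpha\wh\sigma+M_\alpha\wh B\big)\le\alpha .
\]
The same holds with $p-\wh p$ in place of $\wh p-p$.
\end{thm}

Thus $[\wh p\mp(z_{\alpha/2}\wh\sigma+M_{\alpha/2}\wh B)]$ always covers $p$ with probability at least $1-\alpha$. If $\eps_n\to0$, it is longer than the Wald interval only by a factor $1+O_P(\eps_n)$. The associated test keeps its level in finite samples on the entire hypothesis $\{p=1/2\}$. For the mean of bounded variables, intervals that combine finite sample validity with asymptotic efficiency go back to Romano and Wolf (2000); see also Austern and Mackey (2022).

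The following two-point bound in the manner of Le Cam applies to every estimator.

\begin{prop}\label{prop:lower}
Fix a model, the sample sizes and a time $t<\infty$. There is a second model, with effect $p'$, that differs only in the distribution of one $T_j$ on $[t,\infty]$ and has the following property. Let $\tilde p$ and $\tilde\sigma>0$ be any statistics. Let $\rho$ and $\rho'$ be the Kolmogorov distances from $\Phi$ of $(\tilde p-p)/\tilde\sigma$ in the first model and of $(\tilde p-p')/\tilde\sigma$ in the second. Then, for all $s>0$,
\[
\rho+\rho'\ge\Phi\Big(\frac{S_1(t-)S_2(t-)}{4s}\Big)-\frac12-\min_jn_jy_j(t)-P(\tilde\sigma>s).
\]
\end{prop}

We note two consequences, both for $n_1=n_2$.

{\it Theorem~\ref{thm:main} is sharp for every size of $\eps_n$.} Let $C_1=C_2=1$. Let $S_1=S_2$ be continuous with $S_1(1)^2=S_1(2)^2=a\in[n^{-1},cn^{-1/2}]$, and take $t=2$. In both models $B_n\asymp a$ and $\sigma_n\asymp n^{-1/2}$, so $\eps_n\asymp a\sqrt n$ ranges from order $n^{-1/2}$ to order one. Take $s=2\sigma_n$. Since $P(|\wh\sigma-\sigma_n|\ge\sigma_n)\le C\eps_n^2$, the distance of $T_n$ from $\Phi$ is at least $c\eps_n$ in one of the two models. No other estimator with a standard error of the same order does better.

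{\it Condition \eqref{eq:tail} is necessary for stable root-$n$ inference.} If it fails, there are $a>0$, $u_i\downarrow0$ and $t_i<\infty$ with $y(t_i)\le u_i$ and $q(t_i-)\ge a\sqrt{u_i}$. Suppose that $P(\tilde\sigma>Mn_1^{-1/2})\to0$ for some $M$, and take $n_1=\lfloor\eta/u_i\rfloor$. The lower bound then has limit inferior at least $\Phi(a\sqrt\eta/(4M))-\frac12-\eta$, which is positive for small $\eta>0$. Hence the normal approximation fails either in the given model or along tail modifications that change the law of the data by at most $\eta$ in total variation.

\section{Application to two censoring models}\label{sec:ex}

The sample sizes are balanced throughout this section.

{\it Proportional censoring hazards.} Let $S_1=S_2=S$ be continuous and $G_j=S^{\theta_j}$, so that a fraction $\theta_j/(1+\theta_j)$ of group $j$ is censored. With $\theta=\theta_1\vee\theta_2$,
\[
B_n\asymp\int_0^1\frac{s\,\d s}{1\vee ns^{1+\theta}},\qquad
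\sigma_n^2\asymp\frac1n\int_{n^{-1/(1+\theta)}}^1s^{2-\theta}\,\d s .
\]
This gives the following orders.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$\theta<1$&$\theta=1$&$1<\theta<3$&$\theta=3$&$\theta>3$\\\hline
$\eps_n$&$n^{-1/2}$&$n^{-1/2}\log n$&$n^{-(3-\theta)/(2+2\theta)}$&$(\log n)^{-1/2}$&$1$\\\hline
\end{tabular}
\end{center}
The same table with $\theta=\theta_1\wedge\theta_2$ describes $\eps_n^0$. Condition \eqref{eq:classical} holds only for $\theta<1$, and the asymptotic variance is finite only for $\theta<3$. All three procedures are asymptotically exact for $\theta\le3$.

{\it Staggered entry.} Let $T_j\le K$ with $S_j(K-)>0$. Suppose that, on a left neighbourhood of $K$, $T_j$ has a density bounded away from zero and infinity and $G_j(t)\asymp K-t$. Nobody is observed at $K$, so \eqref{eq:tail} fails and the results of Dobler and Pauly (2016) do not apply. With the flat versions, all three procedures are nevertheless asymptotically exact, with error $O((\log n)^{-1/3})$.

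To see this, truncate at $K-a$, where $a=n^{-1/2}(\log n)^{-1/6}$. The truncated model and its pooled configuration have $B\le C'/(na)$ and $\sigma^2\ge c'n^{-1}\log(1/a)$, with constants depending on the model. Hence $\eps_n+\eps_n^0=O((\log n)^{-1/3})$. The truncation changes $p$ by $O(a)$, which is $O((\log n)^{-2/3})$ standard errors and can be absorbed by Proposition~\ref{prop:master} below. If left-over mass in the truncated data is put at $K-a$, the estimators and their resampled versions are unchanged unless an event is observed in $[K-a,K]$. This has probability $O(na^2)=O((\log n)^{-1/3})$.

\section{Summary and discussion}\label{sec:dis}

The single ratio $B/\sigma$ controls the normal approximation of the studentized Mann--Whitney statistic under independent sampling, bootstrapping and permutation. It accounts for ties, unbalanced groups and the unobserved tail at once, and $B$ and $\sigma$ can be computed from the data.

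The results have two limitations. First, we have not computed the constants, so Theorem~\ref{thm:ci} is an existence statement and not yet a practical recipe. Second, sharpness is meant in the sense of Section~\ref{sec:finite}. The bound need not be attained at each individual distribution, as the staggered entry model shows, and we do not know whether the logarithm at $\theta=1$ is needed.

\appendix
\section{Proofs}\label{sec:proofs}

We cut the time axis into blocks on which the smaller expected risk set is constant up to a factor of two, and we linearize block by block. The remainder is then handled by Stein's method. A pair of measures is regarded as one measure on two disjoint copies of $\mathcal Z$.

\subsection{Deterministic estimates}

In this subsection $\mu$ and $\nu$ are arbitrary configurations.

{\it Influence functions.} Order $\mathcal Z$ by time, with $(t,1)\prec(t,0)$. We drop the group index when only one group is involved. For $z=(x,\delta)$ and $Y(t)>0$, define
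\begin{align}
\dot S_z(t-)&=S(t-)\ell_z(t),\qquad
\ell_z(t)=\gamma\{s<t:(s,1)\prec z\}-\frac{\delta\one\{x<t\}}{Y(x)},\label{eq:dot1}\\
\dot S_z(t)&=\dot S_z(t-)\frac{Y^+(t)}{Y(t)}+S(t-)\Big[\frac{\one\{z\succ(t,1)\}}{Y(t)}-\frac{\one\{z\succeq(t,1)\}Y^+(t)}{Y(t)^2}\Big].\label{eq:dot2}
\end{align}
If $\mu$ has finite support, these are the partial derivatives of $S(t-)$ and of $S(t)=S(t-)Y^+(t)/Y(t)$ with respect to the mass at $z$. In general, put $M_z(t)=\delta\one\{x\le t\}-\int_0^{t\wedge x}\d N/Y$. Then $\dot S_z(t)=-S(t)\int_{(0,t]\cap\{Y^+>0\}}\d M_z/Y^+$ for $\mu$-almost all $z$. We also have the usual martingale identities
\begin{equation}\label{eq:iso}
\iint f\,\d M_z\,\mu(\d z)=0,\qquad\int\Big(\int f\,\d M_z\Big)^2\mu(\d z)=\int f^2\frac{Y^+}Y\,\d N .
\end{equation}

For an interval $I$, let $\beta_I(f,g)=\frac12\int_I(g_-\d f-f_-\d g)$. Integration by parts gives
\begin{equation}\label{eq:bilinear}
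|\beta_I(f,g)|=|\beta_I(g,f)|\le C\sup|f|\,(\sup|g|+\operatorname{var}g).
\end{equation}
Here suprema and total variation are taken over $I$, including left limits. Put
\[
p^I(\mu)=\beta_I(S_1,S_2),\qquad Q_\mu(I)=\sup_{t\in I}q(t-),
\]
with $Q_\mu(\emptyset)=0$. Then $p(\mu)=\frac12+p^{(0,\infty]}(\mu)$ and $|p^I(\mu)|\le Q_\mu(I)/2$. If $m>0$ on $I$, let $\psi_\mu^I(z)$ be $\beta_I(\dot S_{1,z},S_2)$ for $z$ in the first copy of $\mathcal Z$ and $\beta_I(S_1,\dot S_{2,z})$ for $z$ in the second.

Let $J$ be an initial segment of the time axis on which $m\ge1$. We claim that
\begin{equation}\label{eq:sigmapsi}
\int\psi_\mu^J\,\d\mu_j=0,\qquad\big|\sigma(\mu)-\|\psi_\mu^J\|_{L^2(\mu)}\big|\le2Q_\mu(J^c)+B(\mu).
\end{equation}
Put $A_1^I(s)=\beta_I(S_1\one_{[s,\infty]},S_2)$ and define $A_2^I$ symmetrically. Then $|A_j^I|\le Q_\mu(I)$, and integration by parts shows $A_j=A_j^J+A_j^{J^c}$. By Fubini's theorem, $\psi_\mu^J(z)=\mp\int_{\{Y_j^+>0\}}A_j^J\,\d M_z/Y_j^+$. So \eqref{eq:iso} gives the first claim and
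\[
\|\psi_\mu^J\|_{L^2(\mu)}^2=\sum_j\int_{J\cap\{Y_j^+>0\}}(A_j^J)^2\,\d\gamma_j .
\]
Only a last point $t$ of $J$ can have $0<Y_j^+(t)<1$. There $A_j^J=q_-Y_j^+/(2Y_j)$, so it contributes at most $(q(t-)/m(t))^2/4\le B(\mu)^2/4$. Since $\gamma_j\{Y_j^+\ge1\}\le1$, the triangle inequality proves \eqref{eq:sigmapsi}.

{\it Blocks.} We now use $\nu$ as a reference and write $B=B(\nu)$. For integers $l\ge0$, let
\[
J_l=\{m_\nu\ge2^l\},\qquad I_l=J_l\setminus J_{l+1},\qquad q_l=Q_\nu(J_{l+1}^c),\qquad b_l=2^{-l}q_l .
\]
The $J_l$ are initial segments, and only finitely many are nonempty. The definition of $B$ gives
\begin{equation}\label{eq:blocks}
\sum_lb_l\le4B,\qquad Q_\nu(J_l^c)\le2^lB,\qquad q_\nu(t-)\le B\,(1\vee m_\nu(t)).
\end{equation}
We abbreviate $p^l=p^{I_l}$ and $\psi_\mu^l=\psi_\mu^{I_l}$. For a pair $h$ of signed measures, define the seminorm
\[
d_l(h)=2^{l/4}\sup\frac{|h_j(U\cap\{\delta=i\})|}{(2^l\vee\nu_j(U))^{3/4}},
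\]
where the supremum is over $j\in\{1,2\}$, $i\in\{0,1\}$ and all upper sets $U$ for $\prec$. Note that $2^{-l/2}d_l\le2^{-l/4}d_0$.

For $z$ in the $j$th copy of $\mathcal Z$, put $\bar Y(z)=\nu_j\{z'\succeq z\}$ and
\[
e_l(z)=(2^l\vee\bar Y(z))^{-1},\qquad g_l(z)=2^{l/4}e_l(z)^{3/4}.
\]
A unit mass at $z$ has $d_l$-norm at most $g_l(z)$. Since $\nu_j\{\bar Y\le v\}\le v$ for all $v$,
\begin{equation}\label{eq:g}
2^{l/2}e_l\le g_l\le1,\qquad\int g_l^2\,\d\nu_j\le3 .
\end{equation}

\begin{lemma}\label{lem:block}
Suppose that $\eta=2^{-l/2}d_l(\mu-\nu)\le1/4$. Then, in each group and for $t\in J_l$,
\[
\tfrac12\le\frac{Y_\mu(t)}{Y_\nu(t)}\le\tfrac32,\qquad Y_\mu^+(t)\le\tfrac32(2^l\vee Y_\nu^+(t)),\qquad S_\mu(t-)\le CS_\nu(t-).
\]
Moreover,
\[
|p^l(\mu)|\le Cq_l,\qquad|\psi_\mu^l|\le Cq_le_l,\qquad|\psi_\mu^l-\psi_\nu^l|\le C\eta\,q_le_l,\qquad\int e_l^2\,\d\mu\le C2^{-l}.
\]
\end{lemma}

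\noindent{\it Proof.} Put $u=2^l$ and fix a group. Every upper set satisfies
\[
|\mu(U)-\nu(U)|\le2\eta u^{1/4}(u\vee\nu(U))^{3/4}\le\tfrac12(u\vee\nu(U)).
\]
This proves the claims about $Y$ and $Y^+$. It also gives $\int e_l^2\,\d\mu=\int_u^\infty\mu\{\bar Y<v\}\,2v^{-3}\d v\le3/u$.

Next, stretch the time axis. Replace the atoms of $\mu+\nu$ by intervals of summable lengths, respecting $\prec$, and spread the mass of each atom uniformly over its interval. Then $Y$ and $N$ become continuous for both measures. The integral $\int_0^1\Delta N\,(Y-v\Delta N)^{-r}\d v$ equals $-\log(Y^+/Y)$ for $r=1$ and $\Delta\gamma$ for $r=2$. Hence $-\log S$ and $\gamma$ become the integrals of $\d N/Y$ and $\d N/Y^2$.

Let $b$ be the left end of the image of a point $z$ with $\bar Y(z)\ge u$. By concavity of $v\mapsto v^{3/4}$, both $Y_\mu-Y_\nu$ and the difference of the remaining event masses are bounded in modulus by $2\eta u^{1/4}Y_\nu^{3/4}$ on all of $[0,b]$. For $r=1,2$, integration by parts gives
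\[
\Big|\int_0^bY_\nu^{-r}\,\d(N_\mu-N_\nu)\Big|\le C\eta u^{1/4}Y_\nu(b)^{3/4-r}.
\]
The same bound holds for $\int_0^b|Y_\mu^{-r}-Y_\nu^{-r}|\,\d N_\mu$, because the integrand is at most $C\eta u^{1/4}Y_\mu^{-r-1/4}$ and $\d N_\mu\le-\d Y_\mu$. Therefore
\begin{equation}\label{eq:stretch}
\Big|\int_0^b\frac{\d N_\mu}{Y_\mu^r}-\int_0^b\frac{\d N_\nu}{Y_\nu^r}\Big|\le C\eta\,Y_\nu(b)^{1-r}.
\end{equation}

Let $t\in J_l$. Taking $r=1$ at the point $(t,1)$ gives $|\log(S_\mu/S_\nu)(t-)|\le C\eta$. Now take $r=2$ at the earlier of $z$ and $(t,1)$, where $1/Y_\nu(b)\le e_l(z)$. This shows $|\ell_{\mu,z}(t)-\ell_{\nu,z}(t)|\le C\eta e_l(z)$. Also, each of the two terms of $\ell_{\mu,z}$ is monotone in $t$ and at most $2e_l(z)$ on $J_l$.

The ratios $Y^+(t)/Y(t)$ for $\mu$ and $\nu$ differ by at most $C\eta$. The bracket in \eqref{eq:dot2} vanishes unless $z\succeq(t,1)$, and in that case $1/Y_\nu(t)\le e_l(z)$. With $s=\sup_{t\in I_l}S_\nu(t-)$, we obtain on $I_l$
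\begin{align*}
\sup S_\mu+\operatorname{var}S_\mu&\le Cs,&\sup|S_\mu-S_\nu|&\le C\eta s,\\
\sup|\dot S_{\mu,z}|+\operatorname{var}\dot S_{\mu,z}&\le Cse_l(z),&\sup|\dot S_{\mu,z}-\dot S_{\nu,z}|&\le C\eta se_l(z).
\end{align*}
For the variation of $\dot S_{\mu,z}$ we used \eqref{eq:dot1}; a last point of $I_l$ adds at most twice the supremum. If $I_l\neq\emptyset$, the product of the two groups' values of $s$ is $q_l$. The remaining claims now follow from \eqref{eq:bilinear} and bilinearity. \hfill$\Box$

\medskip
{\it Linearization.} Put $\psi=\psi_\nu^{J_0}=\sum_l\psi_\nu^l$, $\tau=\|\psi\|_{L^2(\nu)}$ and $\bar\tau=\tau\vee B$. By Lemma~\ref{lem:block} with $\mu=\nu$, \eqref{eq:sigmapsi} and \eqref{eq:blocks},
\begin{equation}\label{eq:psi}
|\psi|\le CB,\qquad\int\psi\,\d\nu_j=0,\qquad|\sigma(\nu)-\tau|\le3B .
\end{equation}
Let $w_l(h)=2^{l/2}q_l^{-1}|\int\psi_\nu^l\,\d h|$, with $w_l=0$ if $q_l=0$. All error terms will be controlled by the seminorm
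\begin{equation}\label{eq:H}
H(h)=d_0(h)+\sum_l\frac{b_l}B\big(d_l(h)+w_l(h)\big)+\sum_{j=1}^2\Big(\frac{|\int\psi\,\d h_j|}{\bar\tau}+\frac{|\int\psi^2\,\d h_j|}{B\bar\tau}\Big).
\end{equation}
From now on $h=\mu-\nu$, $D=d_0(h)$ and $H=H(h)$. Let $\chi$ be continuous, equal to $1$ on $[0,1/8]$, equal to $0$ on $[1/4,\infty)$, and linear in between. Define
\[
\chi_l=\chi\big(2^{-l/4}(4+D)\big),\qquad R_l=p^l(\mu)-p^l(\nu)-\int\psi_\nu^l\,\d h,\qquad R=\sum_l\chi_lR_l .
\]
If $\chi_l>0$, then Lemma~\ref{lem:block} applies to block $l$. Hence $R$ does not depend on the versions chosen for $\mu$. Whenever that lemma applies,
\begin{equation}\label{eq:Rl}
|R_l|\le C2^lb_l(1+w_l(h)).
\end{equation}

\begin{lemma}\label{lem:global}
For any two configurations,
\begin{gather}
c(1+D)^{-16}B\le B(\mu)\le C(1+D)^4B,\label{eq:Bcomp}\\
|\sigma(\mu)-\sigma(\nu)|\le CB(1+H)^4,\label{eq:scomp}\\
\Big|p(\mu)-p(\nu)-\int\psi\,\d h-R\Big|\le CB(1+H)^5 .\label{eq:pcomp}
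\end{gather}
In particular,
\begin{equation}\label{eq:ecomp}
1\wedge\eps(\mu)\le C\eps(\nu)(1+H)^4 .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $L$ be the least integer with $2^{L/4}\ge8(4+D)$, and put $u=2^L$. Then $u\le C(1+D)^4$. For $l\ge L$ we have $\chi_l=1$, and Lemma~\ref{lem:block} applies. We first show that
\begin{equation}\label{eq:tailmass}
Q_\mu(J_L^c)\le CuB .
\end{equation}
If $J_L$ is empty, then $1\le uB$. If $J_L$ is nonempty without a last point, use $q_\mu(t-)\le Cq_\nu(t-)$ on $J_L$ and \eqref{eq:blocks}. If it has a last point $t$, then
\[
Q_\mu(J_L^c)=q_\mu(t)\le Cq_\nu(t-)\prod_j\frac{u\vee Y_{j,\nu}^+(t)}{Y_{j,\nu}(t)},
\]
and both factors of the product are at most one. If both $Y_{j,\nu}^+(t)$ are at least $u$, the right side is $Cq_\nu(t)$. Otherwise it is at most $Cuq_\nu(t-)/m_\nu(t)$. In either case \eqref{eq:blocks} gives \eqref{eq:tailmass}.

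It follows that $B(\mu)\le Q_\mu(J_L^c)+C\sum_{l\ge L}2^{-l}q_l\le CuB$, the upper bound in \eqref{eq:Bcomp}. For the lower bound, interchange $\mu$ and $\nu$. If $\nu_j(U)\ge(1+4D)^4$, then $\mu_j(U)\ge\nu_j(U)/2$. Otherwise $|h_j(U\cap\{\delta=i\})|\le D(1+4D)^3$. So the analogue of $D$ with reference $\mu$ is at most $C(1+D)^4$.

By \eqref{eq:sigmapsi}, $\sigma(\mu)$ is within $CuB$ of $\|\psi_\mu^{J_L}\|_{L^2(\mu)}$. Lemma~\ref{lem:block} and the inequality $e_l\le2^{L-l}e_L$ for $l<L$ yield
\begin{align*}
\|\psi_\mu^{J_L}-\psi\|_{L^2(\mu)}
&\le\sum_{l\ge L}\|\psi_\mu^l-\psi_\nu^l\|_{L^2(\mu)}+\sum_{l<L}\|\psi_\nu^l\|_{L^2(\mu)}\\
&\le C\sum_{l\ge L}b_ld_l(h)+C\sqrt u\sum_{l<L}b_l\le CB(1+H)^2 .
\end{align*}
Finally, $|\int\psi^2\,\d\mu-\tau^2|\le B\bar\tau H$. Hence $\|\psi\|_{L^2(\mu)}$ differs from $\tau$ by at most $BH$ if $\tau\ge B$, and by at most $B\sqrt H$ otherwise. With \eqref{eq:psi}, this proves \eqref{eq:scomp}.

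The expression inside the modulus in \eqref{eq:pcomp} equals
\[
p^{J_L^c}(\mu)-p^{J_L^c}(\nu)-\sum_{l<L}\int\psi_\nu^l\,\d h-\sum_{l<L}\chi_lR_l .
\]
By \eqref{eq:tailmass}, \eqref{eq:blocks} and \eqref{eq:Rl}, its modulus is at most $CuB(1+H)$. Inequality \eqref{eq:ecomp} is trivial unless the right side of \eqref{eq:scomp} is at most $\sigma(\nu)/2$, and in that case it follows from \eqref{eq:Bcomp}. \hfill$\Box$

\subsection{Normal approximation}

Now $\mu$ is random with mean measure $\nu$. We consider two schemes, each with an exchangeable pair $(\omega,\omega')$ of outcomes and a number $\lambda$.
\begin{itemize}
\item[(I)] The two samples are independent and come from a model with configuration $\nu$. The outcome $\omega'$ arises by redrawing one of the $n$ observations, chosen uniformly. We put $\lambda=1/n$.
\item[(P)] A fixed pooled sample is split at random, and $\nu$ is its pooled configuration. The outcome $\omega'$ arises by swapping a uniformly chosen member of group~1 with one of group~2. We put $\lambda=1/n_1+1/n_2$.
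\end{itemize}
For a statistic $f=f(\omega)$, write $f'=f(\omega')$, let $\|f\|_r$ be its $L^r$-norm, and put
\[
(\nabla f)^2=\frac1{2\lambda}E\big[(f-f')^2\mid\omega\big],\qquad\|f\|_*=\|f\|_2+\|\nabla f\|_2 .
\]
In both schemes we have the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\operatorname{Var}f\le\|\nabla f\|_2^2 .
\end{equation}
For (I) this is the Efron--Stein inequality (Steele, 1986). For (P) it says that the Bernoulli--Laplace chain has spectral gap $n/(n_1n_2)$ (Diaconis and Shahshahani, 1987).

The difference $\mu'-\mu$ consists of at most four signed unit masses. Averaging over the choice of $\omega'$ gives $E[\int g^2\,\d|\mu'-\mu|\mid\omega]\le\lambda\int g^2\,\d(\mu+\nu)$ in both schemes. Consequently,
\begin{equation}\label{eq:grad}
|f-f'|\le\int g\,\d|\mu'-\mu|\quad\Longrightarrow\quad(\nabla f)^2\le2\int g^2\,\d(\mu+\nu),
\end{equation}
where $g\ge0$ may depend on $\omega$.

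Call a statistic $f\ge0$ {\it regular} if $|f-f'|\le C$ and $\|f\|_r+\|\nabla f\|_r\le C_r$ for all $r<\infty$, with constants depending only on $r$. Then $\nabla(1+f)^k\le C_k(1+f)^{k-1}\nabla f$, so $\|(1+f)^k\|_*\le C_k$.

\begin{lemma}\label{lem:regular}
In both schemes, $H$ and all $d_l(h)$ are regular, and $\int g_l^2\,\d\mu$ has bounded moments of every order, uniformly in $l$. In scheme {\rm(I)}, let $H^0$ be the seminorm \eqref{eq:H} with reference $\nu^0$, evaluated at $\mu^0-\nu^0$. Then $H^0$ is regular too.
\end{lemma}

\noindent{\it Proof.} By \eqref{eq:blocks} and Minkowski's inequality, it suffices to treat each seminorm in \eqref{eq:H} separately. On a unit mass at $z$, each is bounded by a function $g(z)$ with $g\le C$ and $\int g^2\,\d\nu\le C$. For $d_l$ and $w_l$ take $g=Cg_l$. For the others take $|\psi|/\bar\tau$ and $\psi^2/(B\bar\tau)$, using \eqref{eq:psi}.

Expectations of convex functions of a sum are no larger for sampling without replacement than for sampling with replacement (Hoeffding, 1963; van der Vaart and Wellner, 1996, Proposition~A.1.9). Applying this to each group, we may assume independence when bounding moments. Rosenthal's inequality then gives
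\[
\Big\|\int f\,\d h_j\Big\|_r\le C_r\big(\sup|f|+\|f\|_{L^2(\nu_j)}\big).
\]
This bounds the moments of the linear seminorms and of $\int g^2\,\d\mu$. By \eqref{eq:grad}, it also bounds the moments of all gradients.

It remains to bound the moments of $d_l(h)$. Let $U_k$ be the largest upper set with $\nu_j(U_k)\le2^k$. Upper sets are nested. So symmetrization, followed by the inequalities of L\'evy and Khintchine conditionally on the data, gives
\[
\Big\|\sup_{U\subset U_k}|h_j(U\cap\{\delta=i\})|\Big\|_r\le C_r\|\mu_j(U_k)^{1/2}\|_r\le C_r2^{k/2}.
\]
Therefore $\|d_l(h)\|_r\le C_r\sum_{k\ge l}2^{l/4-3k/4+k/2}\le C_r$.

For $H^0$, note that $\mu_j^0$ is $\kappa_j=n_j/n\le1$ times a sum of independent unit masses and has mean $\nu_j^0$. The same moment bounds therefore apply. In \eqref{eq:grad}, $g$ is replaced by $\kappa_1g^{(1)}+\kappa_2g^{(2)}$, where $g^{(j)}$ is the bound on the $j$th copy for the reference $\nu^0$. It satisfies $\int(\kappa_jg^{(j)})^2\,\d(\nu_1+\nu_2)=\kappa_j\int(g^{(j)})^2\,\d\nu_j^0\le C$. \hfill$\Box$

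\begin{lemma}\label{lem:R}
In both schemes, $\|R\|_*\le CB$.
\end{lemma}

\noindent{\it Proof.} Write
\[
\chi_l'R_l'-\chi_lR_l=\chi_l'(R_l'-R_l)+(\chi_l'-\chi_l)R_l .
\]
Both terms vanish unless $\chi_l>0$ or $\chi_l'>0$. In that case, since $d_0(\mu'-\mu)\le4$, Lemma~\ref{lem:block} applies to every measure $\mu_s=\mu+s(\mu'-\mu)$, $0\le s\le1$. These measures have finite support, so we may differentiate along the segment. With \eqref{eq:g} we get
\[
|R_l'-R_l|=\Big|\int_0^1\!\!\int(\psi_{\mu_s}^l-\psi_\nu^l)\,\d(\mu'-\mu)\,\d s\Big|\le Cb_l(4+d_l(h))\int g_l\,\d|\mu'-\mu| .
\]
If $\chi_l'\ne\chi_l$, one of them is less than one, and hence $2^l\le C(1+D)^4$. Also $|\chi_l'-\chi_l|\le C\int g_0\,\d|\mu'-\mu|$. By \eqref{eq:Rl},
\[
\sum_l|\chi_l'-\chi_l||R_l|\le CB(1+H)^5\int g_0\,\d|\mu'-\mu| .
\]
Now \eqref{eq:grad}, Lemma~\ref{lem:regular} and the inequalities of Minkowski and H\"older give $\|\nabla R\|_2\le CB$.

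By \eqref{eq:poincare}, it remains to show $|ER|\le CB$. The linear term has mean zero. By \eqref{eq:pcomp}, it thus suffices to prove $|Ep(\mu)-p(\nu)|\le CB$ for one choice of versions.

In scheme (I), continue each Kaplan--Meier estimator $\wh S_j$ beyond its last observation $\xi_j$ with the true hazard:
\[
\check S_j(t)=\wh S_j(t\wedge\xi_j)\,S_j(t)/S_j(t\wedge\xi_j),\qquad 0/0=0 .
\]
Then $E\check S_j(t)=S_j(t)$ for all $t$. For $S_j(t)>0$ this is the bias formula for the Kaplan--Meier estimator (Gill, 1980; Fleming and Harrington, 1991, Lemma~3.2.1). For $S_j(t)=0$ we have $\check S_j(t)=0$ almost surely. By independence of the groups, $Ep(\mu)=p(\nu)$ for these versions.

In scheme (P), let $J=\{m_\mu>0\}$. Then
\[
p^J(\mu)=\frac12\sum_t\one\{m_\mu(t)>0\}\,q_\mu(t-)\Big(\frac{\Delta N_2(t)}{Y_2(t)}-\frac{\Delta N_1(t)}{Y_1(t)}\Big).
\]
Given the labels of all observations before $t$, the labels of those at risk at $t$ are uniformly distributed. Both ratios thus have the same conditional mean, and $Ep^J(\mu)=0$. Since $|p(\mu)-\frac12-p^J(\mu)|\le Q_\mu(J^c)\le B(\mu)$, the claim follows from \eqref{eq:Bcomp}. \hfill$\Box$

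\medskip
The next lemma combines Stein's method for bounded exchangeable pairs (see Chen, Goldstein and Shao, 2011, Chapter~5) with the idea of Chen and Shao (2007) of measuring a remainder by its response to changing one observation. We include the short proof.

\begin{lemma}\label{lem:stein}
Suppose that $E[W-W'\mid\omega]=\lambda W$ and $|W-W'|\le a$. Put $V=(\nabla W)^2$. Then, for every statistic $\Gamma$,
\[
\sup_x|P(W+\Gamma\le x)-\Phi(x)|\le C\big(a+\|V-1\|_2+\|\Gamma\|_*\big).
\]
\end{lemma}

\noindent{\it Proof.} Let $r$ be the sum in brackets. We may assume $r\le1$, so that $EW^2=EV\le2$. Put $T=W+\Gamma$ and $\xi=W-W'$. The bounded solution $f$ of $\dot f(w)-wf(w)=\one\{w\le x\}-\Phi(x)$ satisfies $|f|\le1$, $|\dot f|\le1$, $|wf(w)|\le1$ and
\[
|(w+v)f(w+v)-wf(w)|\le(|w|+1)|v|;
\]
see Chen, Goldstein and Shao (2011, Lemma~2.3). By exchangeability,
\[
E[Wf(T)]=(2\lambda)^{-1}E[\xi(f(T)-f(T'))].
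\]
Replacing $f(T')$ by $f(T-\xi)$ costs at most $(2\lambda)^{-1}E|\xi||\Gamma-\Gamma'|\le\sqrt2\,\|\nabla\Gamma\|_2$. Hence
\[
E[Tf(T)]=\frac1{2\lambda}E\Big[\xi^2\int_0^1\dot f(T-s\xi)\,\d s\Big]+O(r).
\]
The inner integrand is at least $Tf(T)-(|T|+1)a+\one\{T\le x-a\}-\Phi(x)$, which depends only on $\omega$. After inserting this bound we may replace $\xi^2/(2\lambda)$ by $V$, and then $V$ by $1$ at a cost $O(r)$. This yields $P(T\le x-a)\le\Phi(x)+Cr$. In the same way, $P(T\le x+a)\ge\Phi(x)-Cr$. Since $x$ is arbitrary and $\Phi$ is Lipschitz, the lemma follows. \hfill$\Box$

\begin{prop}\label{prop:master}
Let $T=(p(\mu)-p(\nu))/\sigma(\mu)$. In both schemes and for every statistic $\Xi$,
\[
\sup_x|P(T+\Xi\le x)-\Phi(x)|\le C\big(\eps(\nu)+\|\Xi\|_*\big).
\]
\end{prop}

\noindent{\it Proof.} We may assume $\eps=\eps(\nu)\le1/6$. By \eqref{eq:psi}, $\bar\tau=\tau$ and $B/\tau\le2\eps$. Put $W=\int\psi\,\d h/\tau$. Then $|W|\le H$ and $|W-W'|\le C\eps$.

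In scheme (I), $E[W-W'\mid\omega]=\lambda W$ and $V=1+\int\psi^2\,\d h/(2\tau^2)$. Thus $|V-1|\le C\eps H$.

In scheme (P), assume without loss of generality that $n_1\le n_2$. By symmetry, $\psi$ equals $\phi/n_1$ on the first copy of $\mathcal Z$ and $-\phi/n_2$ on the second. Here $\phi$ sums to zero over the pooled sample, and $\tau^2$ is $\lambda$ times the pooled average of $\phi^2$. Therefore $W=\lambda\int\phi\,\d\mu_1/\tau$. Swapping $z_1$ from group~1 with $z_2$ from group~2 gives $W-W'=\lambda(\phi(z_1)-\phi(z_2))/\tau$. Averaging and using $h_2=-h_1$, we find
\[
E[W-W'\mid\omega]=\lambda W,\qquad V=1+\frac\lambda{2\tau^2}\Big(\frac1{n_1}-\frac1{n_2}\Big)\int\phi^2\,\d h_1+\frac{W^2}n .
\]
Since $\lambda n_1\le2$, the middle term is bounded by $|\int\psi^2\,\d h_1|/\tau^2\le C\eps H$. Also $\tau^2\le CnB^2$, so $1/n\le C\eps^2$. In both schemes we conclude that $\|V-1\|_2\le C\eps$.

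By \eqref{eq:scomp}, Lemmas~\ref{lem:regular} and~\ref{lem:R}, and Chebyshev's inequality, $\sigma(\mu)\ge\tau/2$ and $|R|\le\tau$ hold outside an event of probability at most $C\eps^2$. On the good event, \eqref{eq:scomp} and \eqref{eq:pcomp} give
\[
|T-W-R/\tau|\le C\eps(1+H)^5 .
\]
So $T+\Xi$ lies between $W+\Gamma_-$ and $W+\Gamma_+$, where $\Gamma_\pm=\Xi+R/\tau\pm C\eps(1+H)^5$. Since $\|\Gamma_\pm\|_*\le\|\Xi\|_*+C\eps$, Lemma~\ref{lem:stein} completes the proof. \hfill$\Box$

\subsection{Proofs of the main results}

\noindent{\it Proof of Theorem~\ref{thm:main}.} Apply Proposition~\ref{prop:master} in scheme (I) with $\Xi=0$. The moment bounds follow from \eqref{eq:Bcomp}, \eqref{eq:scomp} and Lemma~\ref{lem:regular}. \hfill$\Box$

\medskip
\noindent{\it Proof of Corollary~\ref{cor:compact}.} We have $B_n\le1/(c_0n_*)$. For $t<K$, we have $Y_j^+(t)\ge c_0n_j\ge1$ and $A_j(t)\ge q(K-)/2\ge c_0^2/2$. Since $\d\gamma_j\ge\d N_j/n_j^2$,
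\[
\sigma_n^2\ge\frac{c_0^4}4\sum_j\frac{P(X_j<K,\delta_j=1)}{n_j}.
\]
Both claims follow. \hfill$\Box$

\medskip
\noindent{\it Proof of Corollary~\ref{cor:line}.} By \eqref{eq:tail} and dominated convergence,
\[
\sqrt{n_*}\,B_n\le\int_1^\infty\sqrt{n_*}\,P\big(y(T_1\wedge T_2)\le v/n_*\big)\frac{\d v}{v^2}\longrightarrow0 .
\]
By monotone convergence, $n_j$ times the $j$th summand of $\sigma_n^2$ tends to $v_j^2$. Thus $\liminf n_*\sigma_n^2>0$ under either assumption.

For the last claim, note that $S_j(t-)^2\le y_j(t)\int_{[t,\infty]}\d F_j/G_{j-}$. Under \eqref{eq:classical} this gives first $P(y_j(T_j)\le u)=O(\sqrt u)$ and then, by dominated convergence, $o(\sqrt u)$. The event in \eqref{eq:tail} implies $y_j(T_j)\le u$ for some $j$. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorems~\ref{thm:boot} and~\ref{thm:perm}.} Drawing with replacement from censored data is the same as drawing independent survival and censoring times from the corresponding Kaplan--Meier estimators (Efron, 1981). Given $\Z$, the pooled bootstrap thus follows scheme (I), and permutation follows scheme (P), both with reference $\mu^0$. Proposition~\ref{prop:master} gives \eqref{eq:cond}.

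By \eqref{eq:ecomp} for the pair $(\mu^0,\nu^0)$, the left side of \eqref{eq:cond} is at most $C\eps_n^0(1+H^0)^4$. Taking expectations and using Theorem~\ref{thm:main} gives \eqref{eq:uncond}. Outside an event of probability at most $C_\alpha\eps_n^0$, that bound is smaller than $\frac12\min(\alpha,1-\alpha)$. The resampling quantile then differs from $z_\alpha$ by at most $\Xi=C_\alpha\eps_n^0(1+H^0)^4$. Lemma~\ref{lem:regular} shows $\|\Xi\|_*\le C_\alpha\eps_n^0$. Applying Proposition~\ref{prop:master} to the original samples with $\pm\Xi$ proves \eqref{eq:level}.

For resampling within groups, replace $\mu^0,\nu^0,H^0$ by $\mu,\nu,H$. \hfill$\Box$

\medskip
\noindent{\it Proof of Corollary~\ref{cor:res}.} (i) The lower bounds on the probabilities in Corollary~\ref{cor:compact} are preserved under mixing the two laws. If only one group has events before $K$, the pooled event probability is at least $c_0n_*/n$.

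(ii) The common survival function $S$ is a version for $\nu^0$, and the pooled at-risk probability is at least $y$. The bound for $B_n$ in the proof of Corollary~\ref{cor:line} therefore holds for $B(\nu^0)$. The sets $\{SG_{j-}>0\}$ are nested, and $\liminf n_*\sigma^2(\nu^0)$ is at least the integral of $A_1^2\,\d\Lambda_1$ over the smaller one. This is positive because $v_1,v_2>0$. For balanced sizes one may use the larger set. \hfill$\Box$

\medskip
\noindent{\it Proof of Proposition~\ref{prop:counter}.} Put $r_i=2^{16^i}$ and $t_i=3-1/i$ for $i\ge1$. Let $T_1=1$ be uncensored. Let $T_2$ have hazard $1/2$ at time $1/2$, hazard $r_i^{-1/4}$ at $t_i$, and its remaining mass at $3$. Since $S_2(3-)>0$ and $r_{i+1}=r_i^{16}$, we can choose $C_2$ with values in $\{3/2,t_1,t_2,\dots\}$ such that $y_2(t_i)=r_i^{-3/4}$.

Then $p=1/2$, $B_n\le2/n_1$ and $\sigma_n^2=1/(4n_1)$ for $n_1=n_2\ge2$. The statistic $T_n(1/2)$ is the usual studentized proportion of events at time $1/2$ in group~2.

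Take $n_1=n_2=r=r_i$ and let $i\to\infty$. With probability tending to one, no observation exceeds $t_i$. Given the number of events at time $1/2$, the number $\mathcal M$ of events at $t_i$ is binomial, with about $r/2$ trials and success probability $2/r$. Hence
\begin{equation}\label{eq:poisson}
P(\mathcal M=1,\ T_n(1/2)>x)\longrightarrow e^{-1}(1-\Phi(x)).
\end{equation}

Consider a permuted sample on the event $\{\mathcal M=1\}$. With probability tending to one, both permuted risk sets have size of order $r^{1/4}$ at $t_i$. Just after the events at $t_{i-1}$, they have size of order $r\,r_{i-1}^{-3/4}=r^{61/64}$. There are $i+1$ possible event times before $t_i$. By the hypergeometric variance formula, together they contribute $O_P(ir^{-61/128})=o_P(r^{-1/4})$ to $p^\pi-\frac12$. Since $A_j\le1$, they contribute $O_P(r^{-61/64})$ to $(\sigma^\pi)^2$.

The permuted hazard increments at these times differ from $1/4,2/3,r_1^{-1/4},\dots,r_{i-1}^{-1/4}$ by $o_P(1)$ in total. So $q^\pi(t_i-)$ is bounded away from zero in probability. Suppose the event at $t_i$ falls into group $j$, and put $a=q^\pi(t_i-)/(2Y_j^\pi(t_i))$, which is of order $r^{-1/4}$. This event contributes $\pm a$ to $p^\pi-\frac12$ and $a^2(1-1/Y_j^\pi(t_i))$ to $(\sigma^\pi)^2$.

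Therefore $|T_n^\pi|\to1$ in probability on $\{\mathcal M=1\}$, and there $c_n^\pi(\alpha)\le1+o_P(1)$. Now let $x\downarrow1$ in \eqref{eq:poisson}. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem~\ref{thm:ci}.} Write $\eps=\eps_n$ and $\mathcal A=\{\wh p-p>z_\alpha\wh\sigma+M\wh B\}$. Let $\varphi$ be the standard normal density at $z_\alpha+1$. For $k\ge1$, put $\zeta=1\wedge(H-k)_+$. Then $\zeta\le H/k$ and $\nabla\zeta\le(H+C)\nabla H/k$, so $\|\zeta\|_*\le C/k$.

First let $\eps\le1$. By \eqref{eq:Bcomp} and \eqref{eq:scomp}, we have $\wh B/\wh\sigma\ge c_k\eps$ on $\{H\le k+1\}$. With $s=1\wedge Mc_k\eps$, it follows that
\[
\mathcal A\subset\{T_n(p)+s\zeta>z_\alpha+s\}\cup\{\wh\sigma=0\}.
\]
By Theorem~\ref{thm:main}, $P(\wh\sigma=0)\le C\eps^2$. Proposition~\ref{prop:master} now gives, with an absolute constant $C_1\ge1$,
\[
P(\mathcal A)\le\alpha-\varphi s+C_1\eps+C_1s/k .
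\]
Fix $k\ge2C_1/\varphi$. Then $P(\mathcal A)\le\alpha$ whenever $\eps\le\eps_1:=\varphi/(2C_1)$ and $M\ge2C_1/(\varphi c_k)$.

Next let $\eps>\eps_1$. By \eqref{eq:psi}, \eqref{eq:pcomp} and Lemma~\ref{lem:R},
\[
E|\wh p-p|\le C(\tau+B_n)\le C_\alpha B_n .
\]
By \eqref{eq:Bcomp}, there is $c_\alpha>0$ with $P(\wh B<c_\alpha B_n)\le\alpha/2$. Markov's inequality gives $P(\mathcal A)\le\alpha/2+C_\alpha/(Mc_\alpha)$, which is at most $\alpha$ for large $M$. This determines $M_\alpha$.

For the lower bound, \eqref{eq:ecomp} shows that $\wh B/\wh\sigma\le C\eps(1+H)^4$ outside an event of probability at most $C\eps$. Apply Proposition~\ref{prop:master} with $\Xi=-CM_\alpha\eps(1+H)^4$. Interchanging the groups gives the statement for $p-\wh p$. \hfill$\Box$

\medskip
\noindent{\it Proof of Proposition~\ref{prop:lower}.} Let $j$ minimize $n_jy_j(t)$. On $\{T_j\ge t\}$, replace $T_j$ either by $t$ or by $\infty$. The effects in these two models differ by at least $q(t-)/2$. So one of them satisfies $|p'-p|\ge q(t-)/4$. By symmetry, assume $p'>p$.

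Under the obvious coupling, the data in the original and the modified model agree unless some observation in group $j$ is at least $t$. This has probability at most $n_jy_j(t)$. On $\{\tilde\sigma\le s\}$, the inequality $\tilde p\le p$ implies $(\tilde p-p')/\tilde\sigma\le-q(t-)/(4s)$. Hence
\[
\tfrac12-\rho\le\Phi\big(-q(t-)/(4s)\big)+\rho'+n_jy_j(t)+P(\tilde\sigma>s),
\]
which is the assertion. \hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\item Akritas, M.~G. (2000). The central limit theorem under censoring. {\it Bernoulli} 6, 1109--1120.
\item Akritas, M.~G. and Brunner, E. (1997). Nonparametric methods for factorial designs with censored data. {\it J. Amer. Statist. Assoc.} 92, 568--576.
\item Austern, M. and Mackey, L. (2022). Efficient concentration with Gaussian approximation. arXiv:2208.09922.
\item Bloznelis, M. (1999). A Berry--Esseen bound for finite population Student's statistic. {\it Ann. Probab.} 27, 2089--2108.
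\item Bloznelis, M. and G\"otze, F. (2002). An Edgeworth expansion for symmetric finite population statistics. {\it Ann. Probab.} 30, 1238--1265.
\item Chang, M.~N. and Rao, P.~V. (1989). Berry--Esseen bound for the Kaplan--Meier estimator. {\it Comm. Statist. Theory Methods} 18, 4647--4664.
\item Chen, L.~H.~Y., Goldstein, L. and Shao, Q.-M. (2011). {\it Normal Approximation by Stein's Method}. Springer.
\item Chen, L.~H.~Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. {\it Bernoulli} 13, 581--599.
\item Chung, E. and Romano, J.~P. (2013). Exact and asymptotically robust permutation tests. {\it Ann. Statist.} 41, 484--507.
\item Diaconis, P. and Shahshahani, M. (1987). Time to reach stationarity in the Bernoulli--Laplace diffusion model. {\it SIAM J. Math. Anal.} 18, 208--218.
\item Dobler, D. (2019). Bootstrapping the Kaplan--Meier estimator on the whole line. {\it Ann. Inst. Statist. Math.} 71, 213--246. arXiv:1605.05615.
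\item Dobler, D. and Musta, E. (2023). A two-sample comparison of mean survival times of uncured sub-populations. arXiv:2307.03082.
\item Dobler, D. and Pauly, M. (2016). Bootstrap- and permutation-based inference for the Mann--Whitney effect for right-censored and tied data. arXiv:1605.04729. Published in {\it TEST} 27 (2018), 639--658.
\item Efron, B. (1967). The two sample problem with censored data. {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.} 4, 831--853.
\item Efron, B. (1981). Censored data and the bootstrap. {\it J. Amer. Statist. Assoc.} 76, 312--319.
\item Fern\'andez, T. and Rivera, N. (2020). Kaplan--Meier V- and U-statistics. {\it Electron. J. Stat.} 14, 1872--1916. arXiv:1810.04806.
\item Fleming, T.~R. and Harrington, D.~P. (1991). {\it Counting Processes and Survival Analysis}. Wiley.
\item Gill, R.~D. (1980). {\it Censoring and Stochastic Integrals}. Mathematical Centre Tracts 124, Amsterdam.
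\item Gill, R.~D. (1983). Large sample behaviour of the product-limit estimator on the whole line. {\it Ann. Statist.} 11, 49--58.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} 58, 13--30.
\item Janssen, A. (1997). Studentized permutation tests for non-i.i.d. hypotheses and the generalized Behrens--Fisher problem. {\it Statist. Probab. Lett.} 36, 9--21.
\item Langthaler, P.~B., Ma, J. and Beck, J. (2026). Detecting early and late divergences in survival curves using nonparametric effect measures. arXiv:2609.02596.
\item Leung, D., Shao, Q.-M. and Zhang, L. (2023). Another look at Stein's method for Studentized nonlinear statistics with an application to U-statistics. arXiv:2301.02098.
\item Romano, J.~P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. {\it Ann. Statist.} 28, 756--778.
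\item Steele, J.~M. (1986). An Efron--Stein inequality for nonsymmetric statistics. {\it Ann. Statist.} 14, 753--758.
\item Stute, W. (1995). The central limit theorem under random censorship. {\it Ann. Statist.} 23, 422--439.
\item van der Vaart, A.~W. and Wellner, J.~A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\item Ying, Z. (1989). A note on the asymptotic properties of the product-limit estimator on the whole line. {\it Statist. Probab. Lett.} 7, 311--314.
\end{list}}

\end{document}
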